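# Persistence in biased q-voter models beyond mean field theory: phase boundaries and critical laws in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradhan, Mullick and Sen recently reported that, in two biased $q$-voter models on a fully connected network, the persistence probability of an opinion saturates when that opinion reaches consensus. We study the same models on $\mathbb Z^d$. For the weighted influence model we prove that saturation occurs exactly when the bias $\beta$ is positive, for every dimension, panel size and initial density. We also determine how the saturation value $P_+(\infty)$ vanishes as $\beta\to0$. In $d=1$ it is $\beta^{2\theta+o(1)}$, where $\theta$ is the Derrida–Hakim–Pasquier exponent. In $d=2,3,4$ and $d\ge5$, the order of $-\ln P_+(\infty)$ is $\ln^2(1/\beta)$, $\beta^{-1/2}$, $1/[\beta\ln(1/\beta)]$ and $1/\beta$, respectively. The mean field law therefore holds only above four dimensions. For the second model we obtain the exact phase diagram for every $q$, both in mean field theory and on the chain.

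## I. Introduction

Persistence is the probability that a local variable has kept its initial sign up to time $t$. It depends on the whole history of the system and cannot usually be inferred from the stationary state [1].

For the unbiased voter model, its decay is known in every dimension. It is a power law in $d=1$, with an exponent found by Derrida, Hakim and Pasquier [2]. Faster decays in $d\ge2$ were found numerically and by field theory [3,4]. Their orders were proved by Bramson, Cox and Griffeath [5] and by Maillard and Mountford [6].

In the $q$-voter model [7], an agent consults a panel of $q$ neighbours. Two biased versions are the DMSS model [8] and the weighted influence (MS) model [9]. Pradhan, Mullick and Sen [10] studied their persistence on a fully connected network, using closed forms for $q=2,3,\infty$ and simulations otherwise. They concluded that the persistence of an opinion saturates if that opinion reaches consensus, and decays roughly exponentially if it does not. They also pointed out that consensus need not imply saturation on a lattice.

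On lattices, the takeover by a favoured opinion in the linear biased voter model is classical [11]. Weak perturbations of the voter model have been analysed through branching and coalescing walks [12–14]. Those works concern densities, scaling limits and stationary states. We know of no earlier determination of how the saturated persistence vanishes with the bias.

Here we obtain that law in every dimension. The proof uses only inequalities for the flip rates, so it covers a whole class of update rules. For the MS model its constants do not depend on $q$.

Section II defines the models, and Section III completes the mean field theory for all $q$. Section IV states and proves the main result. Section V gives the phase diagrams, and Section VI concludes.

## II. Models and quantities studied

Write $\eta_t(x)=1$ if agent $x$ is positive at time $t$, and $\eta_t(x)=0$ otherwise. Initially the agents are independently positive with probability $c_0\in(0,1)$. Each agent is updated at rate one. It draws $q\ge2$ neighbours independently and uniformly, with repetition allowed as in [7].

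Let $v$ be the positive fraction of the panel. A unanimous panel is always followed. For a mixed panel the rules are:

- *DMSS model.* A negative agent flips with probability $\varepsilon_\uparrow$, and a positive agent with probability $\varepsilon_\downarrow$.
- *MS model.* The agent becomes positive with probability $pv/D$, where $D=pv+(1-p)(1-v)$, and negative otherwise.

Let $P_\pm(t)$ be the probability that a given agent holds opinion $\pm$ throughout $[0,t]$, and let $c(t)$ be the positive density.

If $f$ is the positive fraction of an agent's neighbours, its flip rates can be written as

$$\omega_\uparrow=f+b_\uparrow(f)f(1-f),\qquad \omega_\downarrow=1-f-b_\downarrow(f)f(1-f),\tag{1}$$

with polynomials $b_\uparrow,b_\downarrow$. The voter model has $b_\uparrow=b_\downarrow=0$. We measure the bias by a number $\beta\in(0,1]$ such that

$$\beta\le b_\uparrow(f),\,b_\downarrow(f)\le K\beta\qquad(0\le f\le1).\tag{2}$$

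In the MS model $b_\uparrow=b_\downarrow=b$, where

$$b(f)f(1-f)=(2p-1)\,E\big[v(1-v)/D;\ 0<v<1\big].$$

Here $E[v(1-v)]=(1-1/q)f(1-f)$. For $p>1/2$, mixed panels have $1-p\le D\le1-1/q$. Hence the lower bound in (2) holds with $\beta=2p-1$. For $p\le3/4$ the upper bound holds with $K=4$, whatever the value of $q$.

In the DMSS model,

$$b_\uparrow f(1-f)=E[\varepsilon_\uparrow-v;\ 0<v<1],\qquad b_\downarrow f(1-f)=E[1-v-\varepsilon_\downarrow;\ 0<v<1].$$

A panel is mixed with probability $M(f)=1-f^q-(1-f)^q\ge2f(1-f)$. So the lower bound in (2) holds with

$$\beta=2\min\{\varepsilon_\uparrow-1+1/q,\ 1/q-\varepsilon_\downarrow\}\tag{3}$$

whenever this number is positive.

## III. Results from mean field theory

The rate equations of [10] take the form

$$\dot c=c(1-c)R(c),\qquad \dot P_+=-\omega_\downarrow(c)P_+,\qquad R=(1-c)b_\uparrow+cb_\downarrow .$$

If $R(c_0)\ne0$, they give

$$P_+(t)=c_0\exp\left[-\int_{c_0}^{c(t)}\frac{1-c\,b_\downarrow(c)}{c\,R(c)}\,dc\right].\tag{4}$$

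The integrand is rational, so partial fractions give an elementary expression in the roots of $R$ for every $q$. The elliptic integrals anticipated in [10] for $q\ge4$ do not arise.

**Theorem 1.** *In mean field theory, for either model and every $q$, $P_+(\infty)>0$ if and only if $R>0$ on the closed interval $[c_0,1]$. Otherwise one of the following holds.*

1. *$c(t)\to c^*<1$ and $-\ln P_+(t)\sim\omega_\downarrow(c^*)\,t$.*
2. *$c(t)\to1$, with $R(c)\sim A(1-c)^j$ for some $A>0$ and integer $j\ge1$. If $j=1$, then $P_+(t)=t^{-1/A+o(1)}$. If $j\ge2$, then $-\ln P_+(t)$ has order $t^{1-1/j}$.*

*Proof.* The density is monotone, and it tends to 1 exactly when $R>0$ on $[c_0,1)$. If its limit is $c^*<1$, case 1 follows because $\omega_\downarrow(c^*)\ge(1-c^*)^q>0$. If $c(t)\to1$ and $R(1)>0$, the integral in (4) stays bounded.

In the remaining case $b_\downarrow(1)=R(1)=0$. Then $\omega_\downarrow(c(t))\sim1-c(t)\sim(jAt)^{-1/j}$, and integration in time gives case 2. ∎

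When the negative opinion wins, the decay rate is $\omega_\downarrow(0)=1$ exactly. This accounts for the nearly parameter independent fitted rates $0.962$ and $0.968$ in [10].

Case 2 describes consensus without saturation. It occurs in the DMSS model, for which

$$\dot c=M(c)\,[(1-c)\varepsilon_\uparrow-c\,\varepsilon_\downarrow]+(1-c)c^q-c(1-c)^q.\tag{5}$$

On the line $\varepsilon_\downarrow=1/q$, expansion about $c=1$ gives $A=2\varepsilon_\uparrow-1$ for $q=2$, and $A=q\varepsilon_\uparrow-(q-1)/2$ for $q\ge3$. If $A>0$ and $c_0$ is close to 1, persistence therefore decays as a power law with a continuously varying exponent. A similar effect is known for mean field directed percolation [15].

## IV. Results on the hypercubic lattice

We now place the agents on $\mathbb Z^d$, with nearest neighbour links. Define

$$a_2(t)=\ln^2t,\qquad a_3(t)=\sqrt t,\qquad a_4(t)=\frac t{\ln t},\qquad a_d(t)=t\quad(d\ge5),$$

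$$\theta=-\frac18+\frac2{\pi^2}\left[\arccos\frac{2c_0-1}{\sqrt2}\right]^2 .$$

The positive constants $C$ and $\delta$ depend only on $d,c_0,K$, and may change from line to line.

**Theorem 2.** *Consider any rule of the form (1) with rates in $[0,1]$.*

*(a) If the lower bound in (2) holds, then $P_+(\infty)>0$ and $P_-(t)\le C\exp[-\delta(\beta^2t)^{1/3}]$.*

*(b) Let $d\ge2$ and assume both bounds in (2). For all sufficiently small $\beta$ and all $3\le t\le\infty$,*

$$\delta\,a_d(\tau)\le-\ln P_+(t)\le C\,a_d(\tau),\qquad \tau=\min(t,\beta^{-1}).$$

*(c) Let $d=1$ and assume both bounds in (2). Then, with $t=\infty$ allowed,*

$$P_+(t)=\tau^{-\theta+o(1)}\qquad\text{as }\tau=\min(t,\beta^{-2})\to\infty .$$

### A. A reference model and known results

Let $\mathcal M_\beta$ be the rule with $b_\uparrow=b_\downarrow=\beta$. It is attractive for $0\le\beta\le1$. By the standard monotone coupling [16, Ch. III], a rule obeying (2) dominates $\mathcal M_\beta$, which dominates the voter model $\mathcal M_0$. If $K\beta\le1$, the rule is also dominated by $\mathcal M_{K\beta}$.

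To construct $\mathcal M_\beta$, draw two independent neighbours $y,y'$ at each update. With probability $1-\beta$ the agent copies $y$. With probability $\beta$ the update is *double*, and the agent takes the value $\max(\eta(y),\eta(y'))$.

A *backward path* runs backwards in time. At each update of its current site it moves to $y$, or to either $y$ or $y'$ if the update is double. Let $A_t$ be the set of endpoints at time zero of the backward paths from $(0,t)$. The origin is negative at time $t$ exactly when all of $A_t$ was initially negative. The negative density in $\mathcal M_\beta$ is therefore

$$u(t)=E(1-c_0)^{|A_t|}.\tag{6}$$

It is nonincreasing, because translation invariance gives $\dot u=-\beta E[f(1-f)]$.

For the voter model, let $Q(t)$ be the positive persistence. Let $N_t$ be the number of distinct endpoints at time zero of the backward paths from $\{0\}\times[0,t]$. Jensen's inequality gives $Q(t)=Ec_0^{N_t}\ge c_0^{EN_t}$, and counting updates of the origin gives $EN_t\le1+t$. We use three published results about this unbiased model:

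$$Q(t)=t^{-\theta+o(1)}\qquad(d=1),\tag{7}$$

$$\delta\ln^2t\le-\ln Q(t)\le C\ln^2t\qquad(d=2,\ t\ge3),\tag{8}$$

$$EN_t\le C\,a_d(t)\qquad(d\ge3,\ t\ge3).\tag{9}$$

Equation (7) is the result of [2] with Potts parameter $1/c_0$. Equation (8) is Theorem 1 of [6]. Equation (9) is the estimate from which the lower bounds of [5] are obtained.

We also use the usual exponential martingale bound. If a pure jump martingale $X$ starts at zero, has jumps of size at most $G$ and has predictable quadratic variation at most $V$, then

$$Ee^{\lambda X}\le e^{\lambda^2V}\qquad(|\lambda|\le1/G).\tag{10}$$

For a rate one walk with steps in $\{-1,0,1\}$, Doob's inequality then gives

$$\Pr\Big(\sup_{s\le t}|X_s-EX_s|\ge r\Big)\le2e^{-r^2/4t}\qquad(0\le r\le t).\tag{11}$$

### B. Decay of the negative density

**Lemma 1.** *In every dimension, $u(t)\le C\exp[-\delta(\beta^2t)^{1/3}]$.*

*Proof.* Fix an integer $m$ and define $m$ backward paths from $(0,t)$. At a double update, path $j$ tosses an independent coin. With probability $j/m$ it takes whichever of $y,y'$ has the larger first coordinate, and otherwise it takes $y$.

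The first coordinate of path $j$ is a rate one walk with drift $\kappa\beta j/m$, where $\kappa\in(0,1)$ depends only on $d$. If every path ends less than $\kappa\beta t/2m$ from its mean in this coordinate, the $m$ endpoints are distinct. By (6), (11) and a union bound,

$$u(t)\le(1-c_0)^m+2m\exp\left(-\frac{\kappa^2\beta^2t}{16m^2}\right).$$

Take $m=\lceil(\beta^2t)^{1/3}\rceil$. ∎

In $d\ge3$ we need decay on the shorter time scale $1/\beta$. Put $\ell=\ln(1/\beta)$.

**Lemma 2.** *For $d\ge3$ and small $\beta$, $\ \sum_{n\ge0}u(2n/\beta)\le C$.*

*Proof.* Take $1\le n\le\ell^2$ and $t=2n/\beta$. Measure time backwards from $t$, and divide it into $n$ blocks of length $2/\beta$. Let $Y^0$ be the backward path that always takes $y$.

Call block $i$ *active* if $Y^0$ meets a double update in its first half, and let $\sigma_i$ be the first such time. At time $\sigma_i$, start a side path from $y'$ that always takes $y$ afterwards.

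Rank the paths in the order $0,n,n-1,\dots,1$, highest first. The side paths can be built from simple random walks $Y^i$ with independent increments. Path $i$ follows $Y^i$ until it meets a path of higher rank, and then follows that path. Hence $|A_t|$ is at least the number of active $i$ for which $Y^i$ meets no walk of higher rank.

*Early meetings.* Let $G_i$ be the event that block $i$ is active and $Y^i$ avoids $Y^0$ during $[\sigma_i,\sigma_i+1/\beta]$. No other walk of higher rank starts before the end of this interval. The events $G_i$ depend on disjoint sets of increments, so they are independent. By transience, $\Pr(G_i)\ge\gamma$ for some $\gamma=\gamma(d)>0$.

*Late meetings.* Call a walk *regular* if it makes at most $\ell$ jumps in each interval $[k,k+1]$ with integer $k<t$. The probability that some walk is irregular is at most $(n+1)(t+1)(e/\ell)^\ell\le\beta^2$.

Let $B_i$ be the event that block $i$ is active, all walks of higher rank are regular, and $Y^i$ meets one of them during $[\sigma_i+1/\beta,t]$. Condition on the updates along $Y^0$ and on all $Y^j$ with $j>i$. If these walks are regular, they visit at most $n(\ell+1)$ sites during $[k,k+1]$. The walk $Y^i$ visits any given site during that interval with probability at most $C(k-\sigma_i)^{-d/2}$. So the conditional probability of $B_i$ is at most

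$$Cn\ell\sum_{k\ge1/\beta-2}k^{-3/2}\le C\ell^3\beta^{1/2}.$$

The conditioning determines every $B_j$ with $j>i$. By successive conditioning, four or more of the $B_i$ occur with probability at most $n^4(C\ell^3\beta^{1/2})^4\le C\ell^{20}\beta^2$.

*Summation.* Outside an event of probability at most $\beta^{3/2}$, we have shown that $|A_t|\ge\sum_i\mathbf 1_{G_i}-3$. Equation (6) gives

$$u(2n/\beta)\le(1-c_0)^{-3}(1-c_0\gamma)^n+\beta^{3/2}\qquad(n\le\ell^2).$$

These terms have a bounded sum, and the last is at most $2\beta^{3/2}$. Since $u$ is nonincreasing, the terms with $\ell^2<n\le\beta^{-5/4}$ add at most $2\beta^{1/4}$. By Lemma 1, the remaining terms add at most $C\beta^{-1}\exp(-\delta\beta^{-1/12})$. ∎

### C. Lower bounds on persistence

**Lemma 3.** *Under the lower bound in (2), for all $S\ge0$ and $T>0$,*

$$P_+(\infty)\ge Q(S)\exp\Big[-\frac{EN_T}{c_0}\sum_{n\ge0}u(S+nT)\Big].\tag{12}$$

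*Proof.* It suffices to treat $\mathcal M_\beta$. This is an attractive spin system started from a product measure. By Harris's inequality, increasing events of its space-time history are positively correlated [16, Sec. II.2]. Hence $P_+(\infty)$ is at least the product of the probabilities that the origin is positive throughout $[0,S]$ and throughout each interval $[S+nT,S+(n+1)T]$. The first factor is at least $Q(S)$.

On an interval $[s,s+T]$, the process dominates a voter model started from $\eta_s$. In that voter model, the origin stays positive if $\eta_s=1$ on a set of $N_T$ sites that is independent of $\eta_s$. Positive correlations and Jensen's inequality bound the probability of this from below by

$$E(1-u(s))^{N_T}\ge(1-u(s))^{EN_T}.$$

Finally, $-\ln(1-u)\le u/c_0$, because $u\le1-c_0$. ∎

Taking $S=0$ and $T=1$, Lemmas 1 and 3 give $P_+(\infty)>0$. Since $P_-(t)\le u(t)$, part (a) follows.

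For (b) and (c), first suppose $t=\tau$. Then $P_+(t)\ge Q(\tau)$, and (7)–(9) give the required lower bounds. If $t>\tau$, we use $P_+(t)\ge P_+(\infty)$ as follows.

For $d\ge3$, take $S=0$ and $T=2/\beta$ in (12). Lemma 2 and (9) give $-\ln P_+(\infty)\le Ca_d(1/\beta)$.

For $d\le2$, take $S=\beta^{-2}\ell^4$ and $T=1$. By Lemma 1, the sum in (12) tends to zero with $\beta$. Thus $P_+(\infty)\ge\frac12Q(\beta^{-2}\ell^4)$, and (7) or (8) gives the claim.

### D. Upper bound for $d\ge3$

In both upper bounds we may assume that $\tau$ is large, since $P_+\le c_0$ covers bounded $\tau$.

As in [5], we bound persistence by a large deviation of the occupation time. Let $\pi_s$ be the transition kernel of the rate one simple random walk, let $\Delta$ be its generator, and put $g_s=\int_0^s\pi_r\,dr$. Fix $T\ge3$ and define

$$Z_s=\int_0^s\eta_r(0)\,dr+\sum_xg_{T-s}(x)\,\eta_s(x),\qquad0\le s\le T.$$

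Then $EZ_0=c_0T$, while persistence up to time $T$ forces $Z_T=T$.

By (1) and (2), the drift of $\eta(x)$ is at most $\Delta\eta(x)+K\beta/4$. Since $\partial_sg_s=\mathbf 1_{\{0\}}+\Delta g_s$, the linear terms in the drift of $Z$ cancel. The accumulated drift is therefore at most

$$\frac{K\beta}4\int_0^T(T-s)\,ds=\frac{K\beta T^2}8 .$$

The martingale part of $Z$ has jumps of size at most $g_\infty(0)<\infty$. Its predictable quadratic variation is at most $TH_T$, where

$$H_T=\sum_xg_T(x)^2\le\int_0^{2T}r\,\pi_r(0)\,dr\le\frac{CT}{a_d(T)}.$$

The last step uses $\pi_r(0)\le C(1+r)^{-d/2}$. Independence of the initial opinions also gives $Ee^{\lambda(Z_0-c_0T)}\le e^{\lambda^2H_T}$.

Choose $T=\min\{\tau,\,4(1-c_0)/(K\beta)\}$, so that the accumulated drift is at most $(1-c_0)T/2$. By (10),

$$P_+(T)\le\exp\left[-\frac{\lambda(1-c_0)T}2+\frac{C\lambda^2T^2}{a_d(T)}\right],\qquad0<\lambda\le\frac1{g_\infty(0)}.$$

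Taking $\lambda$ to be a small multiple of $a_d(T)/T$ gives $P_+(T)\le e^{-\delta a_d(T)}$. Since $\delta\tau\le T\le\tau\le t$, this proves (b) for $d\ge3$.

### E. Upper bound for $d\le2$

It suffices to treat $\mathcal M_{\beta'}$ with $\beta'=K\beta\le1/2$. Let $\Lambda=[-L,L]^d$, and modify the process by ignoring $y'$ at all updates outside $\Lambda$. The history of the origin on $[0,T]$ is unchanged unless a backward path from $\{0\}\times[0,T]$ leaves $\Lambda$. Let $e_{L,T}$ be the probability of this exception.

Write $w_x$ for the voter flip rate at $x$. For $x\in\Lambda$ the modified rate is $r_xw_x$, with $|r_x-1|\le\beta'$. By Girsanov's formula, the modified process has density

$$\mathcal L=\Big(\prod_{\text{flips in }\Lambda}r_x\Big)\exp\Big[-\int_0^T\sum_{x\in\Lambda}(r_x-1)w_x\,ds\Big]$$

with respect to the voter model. Expectations below refer to the voter model.

Fix an integer $k\ge2$, and let $\mathcal L'$ be the same expression with $r_x^{2k}$ in place of $r_x$. Then $E\mathcal L'=1$. Since $r^{2k}-1-2k(r-1)\le C_k\beta^2$ for $|r-1|\le\beta'$, we have

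$$\mathcal L^{2k}\le\mathcal L'\,e^{C_k\beta^2J},\qquad J=\int_0^T\sum_{x\in\Lambda}w_x\,ds .$$

The Cauchy–Schwarz inequality gives $E\mathcal L^k\le(Ee^{C_k\beta^2J})^{1/2}$. Hölder's inequality then yields

$$P_+(T)\le Q(T)^{1-1/k}\big(Ee^{C_k\beta^2J}\big)^{1/2k}+e_{L,T}.\tag{13}$$

*Two dimensions.* Take $k=2$, $T=\sqrt\tau$ and $L=\lceil6T\rceil$. Then $\beta^2J\le C\beta^2T^3\le C\beta^{1/2}$.

A path that leaves $\Lambda$ makes at least $L$ steps, with at most two choices at each. Counting such paths in expectation gives $e_{L,T}\le(2T)^L/L!\le(e/3)^L$. Equations (8) and (13) now give $P_+(t)\le e^{-\delta\ln^2\tau}$, which completes (b).

*One dimension.* Take $T=\tau/\ln^2\tau$ and $L=\lceil\sqrt T\ln T\rceil$.

Backward paths cannot cross without meeting. So all paths from a given point lie between the path that always chooses the larger site and the path that always chooses the smaller one. These are walks with drifts of size at most $\beta'$, and $\beta'T\le K\sqrt T$. Only paths starting at updates of the origin need be considered, and there are $T$ such updates on average. By (11),

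$$e_{L,T}\le CTe^{-\delta\ln^2T}.$$

From any initial configuration, $Ew_x(s)$ is at most the probability that two walks from adjacent sites have not met by time $s$. This is at most $Cs^{-1/2}$. Hence, uniformly in the initial configuration,

$$\beta^2EJ\le C\beta^2L\sqrt T\le C/\ln\tau .$$

For large $\tau$ we thus have $C_k\beta^2EJ\le1/2$ from every initial configuration. The Markov property gives $E(C_k\beta^2J)^n\le n!\,2^{-n}$, and so $Ee^{C_k\beta^2J}\le2$ (Khas'minskii's lemma).

Equations (7) and (13) give $P_+(t)\le\tau^{-\theta(1-1/k)+o(1)}$. Since $k$ is arbitrary, (c) follows, and Theorem 2 is proved. ∎

## V. Phase diagrams

To locate the phase boundaries we need a necessary condition for saturation.

**Lemma 4.** *For either model on $\mathbb Z^d$, with any parameters, $P_+(\infty)>0$ implies $c(t)\to1$. In particular, $P_+(\infty)$ and $P_-(\infty)$ cannot both be positive.*

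*Proof.* Let $F_x$ be the event that $x$ is positive at all sufficiently large times. Whenever a neighbour $y$ is negative, there is a fixed positive probability that, in the next unit of time, $y$ is not updated and $x$ draws the panel $(y,\dots,y)$. The conditional Borel–Cantelli lemma gives $F_x\subset F_y$ almost surely.

All the events $F_x$ therefore coincide with one translation invariant event. By ergodicity it has probability 0 or 1. If $P_+(\infty)>0$, its probability is 1, and so $c(t)\to1$. ∎

### A. The MS model

For $p>1/2$, Theorem 2 gives $P_+(\infty)>0$. For $p<1/2$, symmetry gives $P_-(\infty)>0$. For $p=1/2$, the density is constant. Lemma 4 then shows that, for every $d$, $q$ and $c_0$,

$$P_+(\infty)>0\iff p>1/2 .$$

The behaviour as $\beta=2p-1\downarrow0$ is given below. Here $\Theta(\cdot)$ denotes upper and lower bounds with constants independent of $q$. The last row follows from (2) and (4).

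| Network | $P_+(\infty)$ |
|---|---|
| $d=1$ | $\beta^{2\theta+o(1)}$, with $2\theta=3/4$ at $c_0=1/2$ |
| $d=2$ | $\exp[-\Theta(\ln^2(1/\beta))]$ |
| $d=3$ | $\exp[-\Theta(\beta^{-1/2})]$ |
| $d=4$ | $\exp[-\Theta(\beta^{-1}/\ln(1/\beta))]$ |
| $d\ge5$ | $\exp[-\Theta(\beta^{-1})]$ |
| Mean field | $\exp[-\Theta(\beta^{-1})]$ |

### B. The DMSS model

*Mean field theory.* Here $R(1)=1-q\varepsilon_\downarrow$. By Theorem 1 and (5), $P_+(\infty)>0$ if and only if

$$\varepsilon_\downarrow<\frac1q\quad\text{and}\quad\varepsilon_\uparrow>\max_{c_0\le c<1}\left[\frac{c\,\varepsilon_\downarrow}{1-c}+\frac{c(1-c)^{q-1}-c^q}{1-c^q-(1-c)^q}\right].\tag{14}$$

The maximum exists because the bracket tends to $-\infty$ as $c\to1$. For $q=3$ it is attained at $c_0$, which recovers the straight boundary of [10]. For $q=5$, (14) gives the boundary that was estimated there numerically.

*All dimensions.* By (3) and Theorem 2, $P_+(\infty)>0$ on every $\mathbb Z^d$ when $\varepsilon_\uparrow>1-1/q$ and $\varepsilon_\downarrow<1/q$. By Lemma 4, it vanishes in the mirror image of this rectangle.

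For $q=2$ we have $b_\uparrow=2\varepsilon_\uparrow-1$ and $b_\downarrow=1-2\varepsilon_\downarrow$. The table above therefore also holds along every ray that approaches $(1/2,1/2)$ from inside the rectangle.

*The chain.* In $d=1$, for every $q$ and $c_0$,

$$P_+(\infty)>0\iff\varepsilon_\uparrow>\varepsilon_\downarrow .\tag{15}$$

To prove this, note that an agent with one neighbour of each sign flips at rate $h_{\uparrow,\downarrow}=2^{-q}+(1-2^{1-q})\varepsilon_{\uparrow,\downarrow}$. An agent who disagrees with both neighbours flips at rate one.

Suppose $h_\uparrow>h_\downarrow$, and let the sites $-1,0,1$ start positive. Until one of them reaches the origin, each end of their domain retreats by one site at rate $h_\downarrow$ and advances at rate at least $h_\uparrow$. Comparison with two independent biased walks gives

$$P_+(\infty)\ge c_0^3(1-h_\downarrow/h_\uparrow)^2>0 .$$

If $h_\uparrow<h_\downarrow$, the same argument gives $P_-(\infty)>0$, and Lemma 4 gives $P_+(\infty)=0$.

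Finally, let $h_\uparrow=h_\downarrow=h$. Write $\rho$ for the density of positive domains, and $\rho_\pm$ for the densities of isolated agents of each sign. Then

$$\dot\rho=-\rho_+-\rho_-,\qquad\dot c=(1-2h)(\rho_--\rho_+)\le-\dot\rho .$$

Thus $c(t)\le c_0+\rho(0)=1-(1-c_0)^2<1$. Lemma 4 again gives $P_+(\infty)=0$, which proves (15).

## VI. Discussion and conclusions

The saturation found in [10] survives spatial fluctuations. For the MS model, the phase boundary is the same on every hypercubic lattice, but the law at the boundary changes with dimension. It is algebraic on the chain and takes its mean field order only for $d\ge5$. In $d\le4$, mean field theory underestimates the fraction of agents who never change their opinion by a factor that diverges as the bias vanishes. These laws hold for every rule obeying (2).

For the DMSS model, the boundary itself depends on the network. The mean field threshold $1/q$ in (14) is replaced on the chain by the diagonal (15). Even in mean field theory, consensus does not always give saturation, as the power law on the line $\varepsilon_\downarrow=1/q$ shows.

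We have not determined the constants in the exponents for $d\ge2$, or the DMSS phase diagram in $d\ge2$ outside the two rectangles above.
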